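\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf DOUBLE QUANTIZATION ON $\mathbf{sl(n)^*}$\\
BY A DIMENSION COUNT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Donin's theorem that the function algebras on
$sl(n)^*$ and on its maximal semisimple orbits have two-parameter
$U_h(sl(n))$-invariant quantizations. A dimension count shows that the PBW
filtration deforms to an invariant filtration inside the quantum group. The
required family is its Rees algebra, so flatness is obtained without
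computing any commutation relation. The quantum de Rham complex is recovered
as well.
\end{abstract}

\section{Introduction}

Let $\g=sl(n)$, $n\ge2$, over $\C$. Put $K=\C[[h]]$ and let $U_h$ be the
Drinfeld--Jimbo quantum group of $\g$ over $K$. The Lie bracket on the
function algebra $S\g$ of $\g^*$ is quantized by
$$(S\g)_t=T(\g)[t]/\{x\ot y-y\ot x-t[x,y]\}.$$
The problem is to deform this family, and its restrictions to orbits, in a
second direction so that $U_h$ becomes the symmetry. By a \emph{double
quantization} of a commutative $\g$-algebra we mean a $U_h$-module algebra
over $K[t]$ which is free as a $K[t]$-module and gives the original algebra
at $t=h=0$.

The problem was solved by Donin \cite{D1}, who derived commutation relations
from a coideal in $U_h$, following Lyubashenko and Sudbery \cite{LS}. Later
constructions use the reflection equation algebra \cite{D2,DM1,GPS}. The
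shortest proof known to us is that of Donin and Mudrov
\cite[Section 3.1]{DM2}, for $gl(n)$. They write quadratic-linear relations
in terms of the Hecke symmetry, realize them in the quantum group, and
compare their classical limit with the PBW theorem. To reach $sl(n)$ one must
then split off the quantum trace, as in \cite{DM1}.

This note gives a new proof of the results of \cite{D1}, which are as follows.
\begin{itemize}
\item[(A)] There are an $\ad$-invariant deformation $\g_h\subset U_h$ of
$\g\subset U(\g)$ and equivariant deformations
$\sigma_h:\g_h^{\ot2}\to\g_h^{\ot2}$, $[\cdot,\cdot]_h:\g_h^{\ot2}\to\g_h$ of
the flip and the Lie bracket such that
\begin{equation}\label{main}
(S\g)_{t,h}=T(\g_h)[t]/\{x\ot y-\sigma_h(x\ot y)-t[x,y]_h\}
\end{equation}
is a double quantization of $S\g$, equal to $(S\g)_t$ at $h=0$. The map
$x\mapsto tx$ embeds it in $U_h[t]$, and the $h$-adic completion of
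$(S\g)_{1,h}$ is $U_h$.
\item[(B)] The exterior algebra of $\g$ has a flat invariant quadratic
deformation $(\Lambda\g)_h$. The algebra $(S\g)_{0,h}\ot(\Lambda\g)_h$ carries
an equivariant deformation of the de Rham differential, which is exact in
positive total degree.
\item[(C)] For every maximal (that is, regular) semisimple orbit, a quotient
of $(S\g)_{t,h}$ is a double quantization of its function algebra. At $h=0$
it quantizes the Kirillov--Kostant--Souriau bracket.
\end{itemize}

Like \cite{D1,DM2}, we start from the matrix entries of $R^{21}R$. Instead of
looking for relations among them, we count their products. Let $U_{\le k}$ be
the $k$-th term of the PBW filtration of $U(\g)$. Since $\dim\g+1=n^2$,
\begin{equation}\label{count}
d_k:=\dim U_{\le k}=\dim S^k(\C\oplus\g)=\dim S^k(\End\C^n).
\end{equation}
The right-hand side bounds the rank of the products of $k$ entries from
above, the left-hand side bounds it from below, and flatness follows. The
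existence of relations (\ref{main}) is then a consequence of flatness. We
need no coideal, explicit R-matrix, Hecke condition or quantum trace. We also
avoid the theorem on deformations of Koszul algebras and the description of
the quantum centre, which \cite{D1} uses for (B) and (C). We do not obtain a
formula for $\sigma_h$, and we do not discuss the version over
$\C[q,q^{-1}]$ sketched in a remark of \cite{D1}.

\section{Quantum PBW filtration for $U_h(sl(n))$}

For a $K$-module $M$ write $\overline M=M/hM$. A \emph{lattice} is a free
$K$-module of finite rank. Tensor powers of $U_h$ are completed; direct sums
and polynomial rings are not. We use two standard facts about $U_h$, see
\cite{Dr1,Dr2} and \cite[Chapters XVII, XVIII]{Ka}.

\smallskip
(i) $U_h$ is a complete torsion-free topological Hopf algebra, with counit
$\varepsilon$ and antipode $\gamma$, and $\overline{U_h}=U(\g)$. There is an
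element $R\equiv1\pmod h$ of $U_h\ot U_h$ such that
\begin{equation}\label{R}
R\Delta(x)=\Delta^{\rm op}(x)R,\quad(\Delta\ot1)R=R^{13}R^{23},\quad
(1\ot\Delta)R=R^{13}R^{12}.
\end{equation}
The element $Q=R^{21}R$ is $1+h\mathbf t$ modulo $h^2$, where $\mathbf t$ is
a nonzero multiple of the split Casimir of $\g$.

(ii) There is an algebra isomorphism $U_h\cong U(\g)[[h]]$, under which every
$U_h$-lattice $M$ is isomorphic to $\overline M[[h]]$. These isomorphisms are
the identity modulo $h$. In particular, every $\g$-map
$\overline M\to\overline N$ lifts to a $U_h$-map of lattices $M\to N$.

\smallskip
We regard $U_h$ as a module algebra over itself by
$\ad(x)y=x_{(1)}y\gamma(x_{(2)})$. Invariant elements are central, because
$xy=(\ad(x_{(1)})y)x_{(2)}$.

For a $U_h$-lattice $M$, the image $Q_M$ of $Q$ in $\End(M)\ot U_h$ is a
matrix over $U_h$. Let $E_M\subset U_h$ be the $K$-span of its entries. By
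(\ref{R}), $Q$ commutes with $\Delta(U_h)$, and this has two well-known
consequences. First, from $1\ot x=(\gamma(x_{(1)})\ot1)\Delta(x_{(2)})$ we get
$$(1\ot\ad x)Q=(\gamma(x_{(1)})\ot1)\,Q\,(x_{(2)}\ot1),$$
so $E_M$ is $\ad$-invariant. Second, $Q^{23}$ commutes with
$R^{13}R^{12}=(1\ot\Delta)R$, whence
$$Q^{13}R^{12}Q^{23}=R^{31}R^{32}R^{23}R^{13}R^{12}
=\bigl((\Delta^{\rm op}\ot1)Q\bigr)R^{12}=R^{12}(\Delta\ot1)Q.$$
Let the first two factors act on $M\ot N$. The right-hand side has entries in
$E_{M\ot N}$. The left-hand side is obtained from $Q_M^{13}Q_N^{23}$ by
applying the map $a\ot b\mapsto(a\ot1)R(1\ot b)$ to $\End(M)\ot\End(N)$. This
map is the identity modulo $h$, hence invertible. The entries of
$Q_M^{13}Q_N^{23}$ span $E_ME_N$, so
\begin{equation}\label{mult}
E_ME_N\subset E_{M\ot N}.
\end{equation}

Now let $V$ be the $U_h$-lattice with $\overline V=\C^n$, and put
$$L=\{u\in U_h:\ hu\in E_V\}.$$
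This is an $\ad$-invariant submodule. We estimate in two ways the span $L^k$
of the products of $k$ elements of $L$.

\emph{From above.} The algebra $U(\g)$ acts on $(\C^n)^{\ot k}$ by operators
commuting with permutations of the factors, that is, through the space
$Z\subset(\End\C^n)^{\ot k}$ of symmetric tensors. By (ii), in a suitable
basis $Q_{V^{\ot k}}$ lies in $Z\ot_\C U_h$. By (\ref{count}), $\dim Z=d_k$,
so $E_{V^{\ot k}}$ is generated by $d_k$ elements. By (\ref{mult}),
$h^kL^k\subset E_{V^{\ot k}}$. As $K$ is a principal ideal domain and $U_h$
is torsion-free, $L^k$ is a lattice of rank at most $d_k$.

\emph{From below.} By (i), the entry $(Q_V)_{11}\in L$ reduces to $1$ modulo
$h$, and $h^{-1}(Q_V)_{12}\in L$ reduces to a root vector. The image of $L$
in $U(\g)$ is $\ad$-invariant and $\g$ is simple, so this image contains
$\C\oplus\g$. Thus the image of $L^k$ contains $U_{\le k}$, which has
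dimension $d_k$.

Together the two estimates show that reduction modulo $h$ is an isomorphism
$$\overline{L^k}\xrightarrow{\ \sim\ }U_{\le k}\qquad\text{for all }k.$$

By (ii), $1\in\overline L$ lifts to an invariant element $C\in L$. It is
central, and it is invertible since $C\equiv1\pmod h$. Put $F_k=C^{-k}L^k$.
We have obtained a chain of $\ad$-invariant lattices
\begin{equation}\label{filt}
K=F_0\subset F_1\subset F_2\subset\dots\subset U_h,\qquad
F_k=(F_1)^k,\qquad\overline{F_k}=U_{\le k}.
\end{equation}
Define $\g_h=F_1\cap\Ker\varepsilon$. It is $\ad$-invariant,
$F_1=K\oplus\g_h$, and $\overline{\g_h}=\g$.

\begin{rem}
The identity behind (\ref{mult}) is the one by which $Q$ gives a homomorphism
from Majid's braided matrices to $U_h$, see \cite{Ma}. The modules $E_M$
correspond to the Peter--Weyl pieces of the locally finite part of the
quantum group \cite{JL}. For $n=2$ their products are counted in
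\cite[Section 3]{LS}, with the help of explicit relations. Rees algebras of
Peter--Weyl filtrations on quantum function algebras appear in \cite{Ga}.
\end{rem}

\section{Double quantization on $sl(n)^*$ and quantum differential forms}

Consider the Rees algebra of (\ref{filt}),
$$A=\bigoplus_{k\ge0}F_kt^k\subset U_h[t].$$
It is a graded $U_h$-module algebra over $K[t]$. By the PBW theorem,
$\overline A=\bigoplus U_{\le k}t^k=(S\g)_t$, so $A/(t,h)=S\g$. Moreover,
\begin{equation}\label{basis}
\parbox{0.8\textwidth}{homogeneous elements $a_j\in A$ whose images form a
basis of $S\g$ form a basis of $A$ over $K[t]$.}
\end{equation}
Indeed, the elements $t^{k-\deg a_j}a_j$ with $\deg a_j\le k$ reduce to a
basis of $U_{\le k}t^k$, so they are a basis of the lattice $F_kt^k$. Thus
$A$ is a double quantization of $S\g$. The map $A/(t-1)\to U_h$ is a map of
torsion-free modules which is bijective modulo $h$, so it becomes an
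isomorphism after completion.

It remains to put $A$ in the form (\ref{main}). The map $x\mapsto tx$ extends
to an equivariant graded surjection $\pi:T(\g_h)[t]\to A$, where $\deg t=1$.
Let $J$ be its kernel. Since $\pi$ splits over $K$ in each degree,
$\overline J$ is the defining ideal of $(S\g)_t$. By (ii), the $\g$-map
$x\ot y\mapsto x\ot y-y\ot x-t[x,y]$ lifts to a $U_h$-map
$$r:\g_h^{\ot2}\to J\cap(\g_h^{\ot2}\oplus t\g_h\oplus t^2K).$$
Its image generates the ideal $J$, by Nakayama's lemma in each degree.
Applying $\varepsilon$ to $\pi r=0$ shows that the component in $t^2K$
vanishes. Denote the other two components by $1-\sigma_h$ and
$-t[\cdot,\cdot]_h$. This proves (A), with $(S\g)_{t,h}=A$.

\begin{rem}
The quantum Casimir of \cite{D1} is a possible choice of $C$. The quantum Lie
algebra of \cite{D1} then lies in our $\g_h$ and has the same reduction, so
the two coincide. Hence both constructions give the same subalgebra of
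$U_h[t]$.
\end{rem}

We turn to (B), keeping the definitions of \cite{D1}. Write
$T^k=\g_h^{\ot k}$ and $(S\g)_{0,h}=\bigoplus T^k/I^k$, where the ideal
$\bigoplus I^k$ is generated by $I^2$. By (\ref{basis}), $T^k/I^k$ is a
lattice reducing to $S^k\g$. Using (ii), lift the Killing form to an invariant
pairing $\g_h\ot\g_h\to K$. Contracting from the middle outwards gives
invariant perfect pairings $T^k\ot T^k\to K$. Put
$$W^k=\{w\in T^k:\langle w,I^k\rangle=0\}
=\bigcap_iT^i\ot W^2\ot T^{k-2-i},$$
so that $W^0=K$ and $W^1=\g_h$. This is a $U_h$-submodule. Since $I^k$ is a
direct summand over $K$, so is $W^k$, and it reduces to the space of
symmetric tensors. The projection $W^k\to T^k/I^k$ is therefore an
isomorphism, and we identify these modules.

Let $(\Lambda\g)_h=T(\g_h)/\{W^2\}=\bigoplus\Lambda^m$. It reduces to
$\Lambda\g$. The quantum differential forms are the tensor product
$(S\g)_{0,h}\ot(\Lambda\g)_h$ of algebras in the braided category of
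$U_h$-modules. Define the equivariant map
$$d_h:W^k\ot\Lambda^m\to W^{k-1}\ot\Lambda^{m+1}$$
as $k$ times the inclusion $W^k\subset W^{k-1}\ot\g_h$ followed by
multiplication in $(\Lambda\g)_h$. Modulo $h$ it sends $x^k\ot\omega$ to
$kx^{k-1}\ot x\wedge\omega$, so it deforms the de Rham differential. We have
$d_h^2=0$ because $W^k\subset W^{k-2}\ot W^2$. (The factor $k$ is omitted in
\cite{D1}. As there, no Leibniz rule is asserted.)

We prove together, by induction on $s\ge1$, that $\Lambda^s$ is a lattice and
that
$$0\to W^s\to W^{s-1}\ot\Lambda^1\to\dots\to W^1\ot\Lambda^{s-1}
\to\Lambda^s\to0$$
is exact. The argument is a familiar one for Koszul complexes, cf.\
\cite{PP}. The case $s=1$ is clear. For $s\ge2$, the module $\Lambda^s$ is by
definition the cokernel of $W^2\ot\Lambda^{s-2}\to W^1\ot\Lambda^{s-1}$, and
all other terms are lattices by induction. Modulo $h$ the complex is exact, by
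the polynomial Poincar\'e lemma. A map of lattices which is injective modulo
$h$ is injective, and its cokernel is a lattice. Apply this to the first map,
replace the first two terms by its cokernel, and repeat. We find that the
complex is exact and that the last cokernel, $\Lambda^s$, is a lattice. This
proves (B).

\section{Double quantization on maximal orbits in $sl(n)^*$}

Let $\mathcal O\subset\g^*$ be a regular semisimple orbit, and let
$p_2,\dots,p_n$, $\deg p_i=i$, be free generators of the invariants in $S\g$.
As in \cite{D1}, we use Kostant's classical theorem \cite{Ko}: $S\g$ has a
homogeneous basis $\{b_j\}$ over $\C[p_2,\dots,p_n]$, and the ideal of
$\mathcal O$ is generated by the elements $p_i-c_i$, where $c_i$ is the value
of $p_i$ on $\mathcal O$.

Symmetrization lifts $p_i$ to an invariant element of $U_{\le i}$. By (ii),
this lifts further to an invariant, hence central, element $P_i\in F_it^i$.
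Choose any homogeneous lifts $B_j\in A$ of the $b_j$. By (\ref{basis}), the
products $P_2^{m_2}\cdots P_n^{m_n}B_j$ form a $K[t]$-basis of $A$. In other
words, $K[t][P_2,\dots,P_n]$ is a polynomial algebra over which $A$ is free
with basis $\{B_j\}$. Therefore
$$A_{\mathcal O}=A/(P_2-c_2,\dots,P_n-c_n)$$
is free over $K[t]$ with basis $\{B_j\}$. The generators of the ideal are
invariant, so $A_{\mathcal O}$ is a $U_h$-module algebra, and at $t=h=0$ it
is the function algebra of $\mathcal O$. At $h=0$ it is a quotient of
$(S\g)_t$, where $xy-yx=t[x,y]$ for $x,y\in\g$. Hence its Poisson bracket
along $t$ is the Kirillov--Kostant--Souriau bracket. This proves (C).

\end{document}
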